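\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{propo}{Proposition}[section]
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{corol}[propo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[propo]{Definition}
\theoremstyle{remark}
\newtheorem{remar}[propo]{Remark}

\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Uc}{\mathcal{U}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\title[Linear sets of minimum size]
{Linear sets of minimum size\\ in extensions of prime degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the $\FF_q$-linear sets of rank $k\le n$ with $q^{k-1}+1$ points in $\PG(1,q^n)$ for every prime $n$, assuming $q>2$ if $k=n$. They are the clubs and the sets spanned by two geometric progressions with a common ratio. This determines the non-affine functions with the fewest directions over every field of odd order $p^n$ with $p$ and $n$ prime.
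\end{abstract}

\maketitle

\section{Introduction}

How few directions can the graph of a function on a finite field determine? This question goes back to R\'edei. By the theorem of Blokhuis, Ball, Brouwer, Storme and Sz\H{o}nyi (see \cite{BBBSS}, \cite{Ba} or Thm.\ \ref{directions} below), it leads to subspaces $U$ of $\FF_{q^n}^2$ over a subfield $\FF_q$. The directions of such a subspace form a \emph{linear set} $L_U$ in $\PG(1,q^n)$ (Def.\ \ref{def:linear}). De Beule and Van de Voorde \cite{DBV} proved that $|L_U|\ge q^{k-1}+1$ if $U$ has dimension $k\ge 2$ and $L_U$ has a point of weight one. It is an open problem to find the subspaces attaining this bound. For $k=n$ they give blocking sets of R\'edei type with $q^n+q^{n-1}+1$ points.

The simplest examples are the \emph{clubs}, such as the graph of the trace. Further examples are spanned by two geometric progressions with a common ratio; they are due to Lunardon and Polverino \cite{LP} and, in general, to Jena and Van de Voorde \cite{JV}. Napolitano, Polverino, Santonastaso and Zullo \cite{NPSZ} found other examples for composite $n$. They also obtained classification results under the assumption that two points have complementary weights, which means that $U$ is a product of two subspaces of $\FF_{q^n}$. Without this assumption the classification is, to our knowledge, known only for $k\le 5$ (see \cite{BP}, \cite{DV}, \cite{NPSZ}).

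We solve the problem for prime $n$ and every $k\le n$, apart from the case $q=2$, $k=n\ge 7$, which remains open. The answer (Thm.\ \ref{main}) is
\begin{center}
minimum size \quad$\Longleftrightarrow$\quad club or pair of geometric progressions.
\end{center}
In particular, two points of complementary weights always exist. For fields of odd order and of prime degree over the prime field, this gives all cases of equality in the lower bound of the direction theorem (Cor.\ \ref{functions}).

The first step holds for all $q$ and $n$: if $L_U$ has minimum size, then the determinants of pairs of vectors of $U$ span a space of dimension only $k-1$ (Thm.\ \ref{detspan}). For $k<n$ we may then apply the linear analogue of Vosper's theorem by Bachoc, Serra and Zémor \cite{BSZ}, whose use in this problem is due to \cite{NPSZ}. For $k=n$ that theorem does not apply. Here the first step shows that the Dickson matrix of $U$ is symmetric, and we compare the zeros of its minors. For the description of weights by minors of Dickson matrices, see also \cite{Cs}.

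\section{Preliminaries}

Throughout, $K=\FF_{q^n}$, and $\Tr$ is the trace from $K$ to $\FF_q$. Subspaces of $K$ and of $K^2$ are taken over $\FF_q$. For subspaces $A$ of $K$ and $B$ of $K$ or $K^2$, the span of all products is denoted by $AB$. We write
\[ [m]=1+q+\dots+q^{m-1}, \qquad [m]=0 \ \text{ for } m\le 0. \]

\begin{defin}\label{def:linear}
Let $U\subseteq K^2$ be a subspace of dimension $k$, where $2\le k\le n$. The \emph{weight} of a point $P=Kp$ of $\PG(1,q^n)$ is $w_P=\dim(U\cap Kp)$. The points of positive weight form the \emph{linear set} $L_U$ of \emph{rank} $k$. We call $U$ \emph{minimal} if $|L_U|=q^{k-1}+1$, and a \emph{club} if some point has weight $k-1$.
\end{defin}

Put $N_j=\sum_P[w_P-j]$. Then $N_0=[k]$ and
\begin{equation}\label{count}
|\{P\mid w_P>j\}|=N_j-qN_{j+1}.
\end{equation}
Hence $U$ is minimal if and only if
\begin{equation}\label{minimal}
N_1=[k-2].
\end{equation}
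A minimal $U$ has a point of weight one, because $(q+1)(q^{k-1}+1)>[k]$. It neither contains a $K$-line nor lies in one.

For $\lambda\in K$ let $V_a(\lambda)=\langle 1,\lambda,\dots,\lambda^{a-1}\rangle$. We need the following three results from the literature. The inequality in the first one follows from \cite{HLX}.

\begin{theor}[\cite{BSZ}]\label{vosper}
Let $n$ be prime and let $A,B$ be nonzero subspaces of $K$. Then $\dim AB\ge\min(n,\dim A+\dim B-1)$. If $\dim A,\dim B\ge2$ and
\[ \dim AB=\dim A+\dim B-1\le n-2, \]
then $A=\alpha V_a(\lambda)$ and $B=\beta V_b(\lambda)$ for some $\alpha,\beta,\lambda\in K$, where $a=\dim A$ and $b=\dim B$.
\end{theor}

We also use the classical versions for nonempty $A,B\subseteq\ZZ/n$ with $n$ prime. The Cauchy--Davenport theorem says that $|A+B|\ge\min(n,|A|+|B|-1)$. Vosper's theorem \cite{Vo} says that $A$ and $B$ are arithmetic progressions if $|A|,|B|\ge2$ and $|A+B|=|A|+|B|-1\le n-2$.

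\begin{theor}[Rado, \cite{Ra}]\label{rado}
Subspaces $X_1,\dots,X_m$ of a finite dimensional vector space contain linearly independent vectors $x_i\in X_i$ if and only if $\dim\sum_{i\in J}X_i\ge|J|$ for all $J\subseteq\{1,\dots,m\}$.
\end{theor}

\begin{theor}[\cite{BBBSS}, \cite{Ba}]\label{directions}
Let $Q$ be odd and let $f:\FF_Q\to\FF_Q$ satisfy $f(0)=0$. If the graph of $f$ determines $N$ directions and $1<N<(Q+3)/2$, then $f$ is linear over a proper subfield $\FF_s$ with $N\ge Q/s+1$.
\end{theor}

The next three lemmas are elementary.

\begin{lemma}\label{order}
Let $C$ be a square matrix over $K$ of corank at least $c$. Add to $m\ge c$ distinct rows of $C$ constant vectors multiplied by $t^{e_1},\dots,t^{e_m}$, respectively, where $e_1<\dots<e_m$. Then the determinant of the new matrix is divisible by $t^{e_1+\dots+e_c}$.
\end{lemma}
\begin{proof}
Expand by multilinearity. In a term in which fewer than $c$ rows are replaced, the remaining rows of $C$ are dependent.
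\end{proof}

\begin{lemma}\label{chains}
Let $K=\FF_q(\lambda)$, let $W\subseteq K^2$ be a subspace containing no $K$-line, and put
\[ c=\dim(W+\lambda W)-\dim W=\dim W-\dim(W\cap\lambda^{-1}W). \]
Then $W=V_{a_1}(\lambda)e_1\oplus\dots\oplus V_{a_c}(\lambda)e_c$ with $e_i\in K^2$ and $a_i\ge1$, where $\sum a_i=\dim W$. In particular, $c\ge2$ unless $W$ lies in a $K$-line.
\end{lemma}
\begin{proof}
Let $W\ne0$. Then $W'=W\cap\lambda^{-1}W$ is a proper subspace of $W$. By induction it has such a decomposition with $c'$ summands, where $\dim(W'+\lambda W')=\dim W'+c'$. Thus increasing each $a_i$ by one gives a direct decomposition of $W'+\lambda W'\subseteq W$. Complete it by $c-c'$ summands of dimension one.
\end{proof}

A subset of $\ZZ/n$ is a \emph{Sidon set} if no nonzero difference occurs in it twice.

\begin{lemma}\label{conj}
Let $n$ be prime, let $B\subseteq K$ be a subspace of dimension at least three, and let $\varphi_j:B\to K$, $u\mapsto u^{q^j}$, for $j\in\ZZ/n$. Any two of the $\varphi_j$ are linearly independent over $K$. If $W$ is a $K$-space of maps $B\to K$ of dimension at most two, then $\{j\mid\varphi_j\in W\}$ is a Sidon set. In particular this set contains no arithmetic progression of length three.
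\end{lemma}
\begin{proof}
The $\varphi_j$ span a $K$-space of dimension $\dim B$, by the nonvanishing of Moore determinants. Suppose that $\varphi_i$ and $\varphi_{i+t}$ are proportional, or that $\langle\varphi_i,\varphi_j\rangle=\langle\varphi_{i+t},\varphi_{j+t}\rangle$, for some $t\ne0$. Then a space of dimension at most two which contains $\varphi_i$ is stable under $\varphi\mapsto\varphi^{q^t}$. It thus contains all the $\varphi_j$, a contradiction.
\end{proof}

\section{The determinants}

We begin with the part of the argument which holds for arbitrary $n$.

\begin{theor}\label{detspan}
If $U$ is minimal of dimension $k$, then
\[ T=\langle\det(u,v)\mid u,v\in U\rangle \]
has dimension $k-1$.
\end{theor}
\begin{proof}
This is clear for $k=2$, so let $k\ge3$. Choose a basis $g_1,\dots,g_k$ of $U$, and for $p\in K^2$ let
\[ p^{(j)}=\bigl(\det(p,g_1)^{q^j},\dots,\det(p,g_k)^{q^j}\bigr). \]
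Let $\varepsilon_1,\varepsilon_2\in K^2$ satisfy $\det(\varepsilon_1,\varepsilon_2)=1$. For $0\le j<n$ put
\[ D_j(p)=\det\bigl(\varepsilon_1^{(j)},\varepsilon_2^{(j)},p^{(0)},p^{(1)},\dots,p^{(k-3)}\bigr). \]
This is a binary form of degree $[k-2]$ in $p$, and it does not depend on the choice of $\varepsilon_1,\varepsilon_2$. A change of basis of $U$ multiplies all $D_j$ by the same constant.

If $Kp$ has weight $w$, then all rows $p^{(i)}$ lie in a space of dimension $k-w$. Choosing $\varepsilon_1=p$, we see that the above matrix has corank at least $w-1$. Since $(p+te)^{(i)}=p^{(i)}+t^{q^i}e^{(i)}$, Lemma \ref{order} shows that $D_j$ vanishes at $Kp$ to order at least $[w-1]$. By \eqref{minimal} these orders add up to the degree of $D_j$. Therefore
\[ D_j=c_j\Pi \]
with constants $c_j\in K$ and a fixed form $\Pi$ whose zeros are the points of weight at least two.

Now let $u\in U$ span a point of weight one, and put $T_u=\det(u,U)$. Then $\dim T_u=k-1$. Compute $D_j(u)$ with $\varepsilon_1=g_1=u$. The only nonzero entry of the first column is $\det(\varepsilon_2,u)^{q^j}=-1$. The elements $t_i=\det(u,g_i)$, $2\le i\le k$, form a basis of $T_u$. Expanding the remaining determinant along the row $u^{(j)}$ gives
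\[ c_j=\sum_{i=2}^k\gamma_it_i^{q^j}\qquad(0\le j<n). \]
Up to a common nonzero factor, the $\gamma_i$ are the signed maximal minors of the matrix with rows $(t_2^{q^l},\dots,t_k^{q^l})$, $0\le l\le k-3$. They are linearly independent over $\FF_q$: after a change of basis of $T_u$, a nontrivial linear combination of these minors becomes a nonzero multiple of the Moore determinant of $k-2$ independent elements.

The map $K\otimes_{\FF_q}K\to K^n$, $\gamma\otimes t\mapsto(\gamma t^{q^j})_j$, is bijective. So the tensor $\sum\gamma_i\otimes t_i$ does not depend on $u$. As $T_u$ is the smallest subspace such that this tensor lies in $K\otimes T_u$, the space $T_u$ does not depend on $u$ either.

It remains to see that the vectors $u$ as above span $U$. If they lie in a hyperplane of $U$, then the complement of this hyperplane is covered by the points of weight at least two. Counting its vectors and dividing by $q-1$, we get
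\[ q^{k-1}\le\sum_{w_P\ge2}q^{w_P-1}\le qN_1=q[k-2]<q^{k-1}, \]
a contradiction.
\end{proof}

\begin{propo}\label{small}
Let $n$ be prime, and let $U$ be minimal of dimension $k<n$. If $U$ is not a club, then $\dim(U\cap\lambda^{-1}U)=k-2$ for some $\lambda\in K\setminus\FF_q$.
\end{propo}
\begin{proof}
We have $k\ge3$, so by \eqref{minimal} there is a point $Kp$ of weight $w$ with $2\le w\le k-2$. Write $U\cap Kp=Ap$ and $B=\det(p,U)$. These spaces have dimensions $w$ and $k-w$, and $AB\subseteq T$. By Thm.\ \ref{detspan} and Thm.\ \ref{vosper},
\[ T=AB=\gamma V_{k-1}(\lambda) \]
for some $\gamma\ne0$ and $\lambda\notin\FF_q$.

Let $\psi:K\to\FF_q$ be a linear form with kernel $\gamma V_{n-1}(\lambda)$. Put $l=n-k+1\ge2$ and $U_i=V_i(\lambda)U$. Then $U_l$ is orthogonal to $U$ for the nondegenerate form $\psi\circ\det$. Hence
\[ \dim U_l\le2n-k=k+2(l-1). \]
Moreover $U_l$ contains no $K$-line, since a $K$-line is its own orthogonal space. Lemma \ref{chains} gives $\dim U_{i+1}\ge\dim U_i+2$ for $1\le i<l$. Thus equality holds at each step, and in particular $\dim(U+\lambda U)=k+2$.
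\end{proof}

\section{The classification}

From here until the end of the proof of Prop.\ \ref{large}, we assume that $n\ge5$ is prime and that $U$ is minimal of dimension $k=n$. By Thm.\ \ref{detspan} the space $T$ is a hyperplane of $K$. After applying an element of $\GL_2(K)$, we may assume that $T=\ker\Tr$ and that $K(0,1)$ has weight zero. Then $U$ is its own orthogonal space for $\Tr\circ\det$, and
\[ U=\{(u,f(u))\mid u\in K\},\qquad\Tr(uf(v))=\Tr(vf(u)), \]
for an $\FF_q$-linear map $f$.

\begin{lemma}\label{odd}
The dimension of $U\cap\lambda^{-1}U$ is odd for all $\lambda\in K\setminus\FF_q$, and it is at least three for some such $\lambda$. If there is a point of weight $n-2$, then it is at least $n-2$ for some such $\lambda$.
\end{lemma}
\begin{proof}
The space $U\cap\lambda^{-1}U$ is the radical of the alternating form $\Tr(\lambda\det(\cdot,\cdot))$ on $U$, so its dimension is odd. By \eqref{minimal},
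\begin{align*}
\sum_{\lambda\notin\FF_q}\bigl(|U\cap\lambda^{-1}U|-1\bigr)&=\sum_P(q^{w_P}-1)(q^{w_P}-q)\\
&\ge(q^2-1)q(q-1)[n-2]\\
&>(q^n-q)(q-1).
\end{align*}
So the dimension is not always one.

Finally let $Kp$ have weight $n-2$. Then $B=\det(p,U)$ equals $\beta\langle1,\lambda\rangle$ for some $\beta\ne 0$ and $\lambda\notin\FF_q$. We have $U\cap Kp=B^\perp p$, where $\perp$ refers to the trace form. Thus $U\cap\lambda^{-1}U$ contains $(B+\lambda B)^\perp p$, which has the even dimension $n-3$.
\end{proof}

\begin{defin}\label{def:dickson}
We index rows and columns by $\ZZ/n=\{1,\dots,n\}$. For $u$ in $K$ or $K^2$ we write $u_i=u^{q^{i-5}}$. (This shift keeps the indices below small.) The \emph{Dickson matrix} $F$ of $f$ is defined by $f(u)_i=\sum_jF_{ij}u_j$. It is symmetric and satisfies $F_{i+1,j+1}=F_{ij}^q$. Let
\[ M=F-\operatorname{diag}(y_1,\dots,y_n) \]
with indeterminates $y_i$. We denote by $(I\,|\,J)$ the minor of $M$ obtained by \emph{deleting} the rows in $I$ and the columns in $J$.
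\end{defin}

The minor $(I\,|\,J)$ has degree at most one in each $y_i$, and it does not involve the $y_i$ with $i\in I\cup J$. To evaluate $M$ \emph{at the point} $K(1,x)$ means to put $y_i=x_i$. The corank of $M$ there is the weight $w$ of the point. If $b^1,\dots,b^w$ is a basis of $\ker(f-x)$, then the kernel of $M$ is spanned by the columns of the matrix with rows $z_i=(b^1_i,\dots,b^w_i)$. Since $M$ is symmetric, there is a constant $c\ne0$ such that, at this point,
\begin{equation}\label{compound}
(I\,|\,J)=c\,(-1)^{\sum I+\sum J}\det(z_i)_{i\in I}\det(z_j)_{j\in J}\quad\text{if }|I|=|J|=w.
\end{equation}

The choice of the set $X$ in the next proof follows the isoperimetric method of Hamidoune \cite{Ha}.

\begin{lemma}\label{nonzero}
Let $n\ge7$ and assume that all weights are at most $n-3$. Then the polynomial $(135\,|\,246)$ is not zero.
\end{lemma}
\begin{proof}
In this proof dimensions are taken over $K$, except for subspaces of $K$ and $K^2$. Let
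\[ \Uc=\{(a_j,(Fa)_j)_{j\in\ZZ/n}\mid a\in K^n\}\subseteq(K^2)^n. \]
This space is its own orthogonal space for the form $\langle v,v'\rangle=\sum_j\det(v_j,v'_j)$. It contains $(g_j)_j$ for every $g\in U$. It is stable under the \emph{shift} which moves $v_j^q$ to position $j+1$.

For $S\subseteq\ZZ/n$ let $\Uc_S$ consist of the vectors of $\Uc$ supported in $S$, and let $\rho(S)$ be the rank of the submatrix of $F$ with rows $S$ and columns $S^c$. Let $E_j$ be the span of the two linear forms $a_j$ and $(Fa)_j$ on $K^n$. Then
\[ \dim\Uc_S=|S|-\rho(S),\qquad\dim\sum_{j\in S}E_j=|S|+\rho(S). \]
Thus $\rho$ is submodular. It is also invariant under complements and translations.

Assume that $(135\,|\,246)=0$. Up to sign, this minor is the determinant of the forms $a_j,(Fa)_j$ for $j=2,4,6$ and the forms $(Fa)_j-y_ja_j$ for $7\le j\le n$. Either $\dim(E_2+E_4+E_6)<6$, or we apply Thm.\ \ref{rado} to $E_7,\dots,E_n$ modulo $E_2+E_4+E_6$. In both cases we find a set $S$ with
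\begin{equation}\label{cut}
\{2,4,6\}\subseteq S,\qquad\{1,3,5\}\subseteq S^c,\qquad\rho(S)\le2.
\end{equation}

\emph{Step 1: Some nonzero vector of $\Uc$ has at most three nonzero entries.}
Suppose not. Let $\kappa\le2$ be the minimum of $\rho(X)$ for $3\le|X|\le n-3$, and let $X$ be a smallest set attaining it. Then $4\le|X|<n/2$, so $n\ge11$. For $i\in X$ we have $\rho(X\setminus\{i\})>\kappa$. Hence the projection $\Uc_X\to K^2$ to position $i$ is onto.

Let $X'\ne X$ be a translate of $X$ which meets $X$. Since $\Uc_X$ and $\Uc_{X'}$ are orthogonal, $|X\cap X'|\ne1$. The inequalities
\[ \rho(X\cap X')+\rho(X\cup X')\le2\kappa,\qquad\rho(X\setminus X')+\rho(X'\setminus X)\le2\kappa \]
and the choice of $X$ give $|X\cap X'|\le2$ and $|X\setminus X'|\le2$. So $|X|=4$, and each nonzero difference of $X$ occurs exactly twice. Then $|X-X|=7$, and $X$ is an arithmetic progression by Vosper's theorem. But then a difference occurs three times, a contradiction.

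\emph{Step 2: This vector belongs to a single point.}
Let $v\in\Uc$ have support $Z$ with $1\le|Z|\le3$. For $j\in Z$ write $v_j=(p^j)_j$ with $0\ne p^j\in K^2$. If $Z\cap(Z+t)=\{j\}$, then $p^j$ and $p^{j-t}$ are proportional over $K$, because $v$ is orthogonal to its shifts. Hence all $p^j$ are proportional, except possibly when $Z=\{j-t,j,j+t\}$. In that case $p^{j-t}$ and $p^{j+t}$ are still proportional.

Suppose that $p^j$ is not proportional to them. Use $\det(p^{j+t},\cdot)$ and $\det(p^j,\cdot)$ as coordinates on $K^2$. As $v$ is orthogonal to $(g_i)_i$ for all $g\in U$, the space $U$ becomes the graph of a map $u\mapsto\alpha u^{q^{-t}}+\beta u^{q^t}$ with $\alpha\beta\ne0$. For $\lambda\notin\FF_q$ the space $U\cap\lambda^{-1}U$ is then given by
\[ \alpha(\lambda^{q^{-t}}-\lambda)u^{q^{-t}}+\beta(\lambda^{q^t}-\lambda)u^{q^t}=0. \]
It has dimension at most one, since $2t\ne0$ in $\ZZ/n$. This contradicts Lemma \ref{odd}.

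So all $p^j$ are multiples of one vector $p$. Consider the linear forms $\varphi_j(v')=\det(p_j,v'_j)$ on $\Uc$. Since $U$ spans $\Uc$ and $B=\det(p,U)$ has dimension at least three, Lemma \ref{conj} applies to them. The vector $v$ and its shifts give a linear relation, with all coefficients nonzero, between the $\varphi_j$ with $j$ in any given translate of $Z$. It follows that $Z$ is a Sidon set with three elements.

\emph{Step 3: The contradiction.}
With $S$ as in \eqref{cut}, let
\[ W=\langle\varphi_j\mid j\in S\rangle\cap\langle\varphi_j\mid j\in S^c\rangle. \]
Each element of $W$ vanishes on $\Uc_S$. So it has the form $\langle a,\cdot\rangle$, where $a$ lies in the space $A$ of those vectors of $\bigoplus_{j\in S}Kp_j$ which are orthogonal to $\Uc_S$. The space $A+\Uc_S$ is totally isotropic and supported in $S$, and the vectors of $\Uc_S$ give the zero form on $\Uc$. Thus
\[ \dim W\le|S|-\dim\Uc_S=\rho(S)\le2. \]
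By Lemma \ref{conj}, $C=\{j\mid\varphi_j\in W\}$ is a Sidon set. By \eqref{cut}, the sets $X_0=S\setminus C$ and $Y_0=S^c\setminus C$ are not empty. No translate of $Z$ meets both of them: if it has two elements in one of $S$, $S^c$ and the third in the other, then the third lies in $C$.

Call two elements of $\ZZ/n$ adjacent if their difference is one of the six nonzero elements of $Z-Z$. No element of $X_0$ is adjacent to an element of $Y_0$. Enlarge them to a maximal pair of disjoint sets $X_1\supseteq X_0$, $Y_1\supseteq Y_0$ with this property, and let $C_1\subseteq C$ be the complement of $X_1\cup Y_1$. As $X_1+(Z-Z)$ misses $Y_1$, the Cauchy--Davenport theorem gives $|C_1|\ge6$.

By maximality, each element of $C_1$ has a neighbour in $X_1$ and one in $Y_1$. Its six neighbours can be arranged in a cycle in which consecutive ones are adjacent, so at least two of them lie in $C_1$. Hence $C_1$ contains at least six adjacent pairs. But a Sidon set contains at most three.
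\end{proof}

\begin{lemma}\label{many}
Let $n\ge7$ and assume that all weights are at most $n-3$. Then $N_2\le[n-4]$, at least $q^{n-5}+1$ points have weight three or more, and some point has weight exactly three.
\end{lemma}
\begin{proof}
Delete row $3$ and column $4$ of $M$, and apply the Desnanot--Jacobi identity to the rows $1,5$ and the columns $2,6$:
\begin{equation}\label{jacobi}
(3\,|\,4)\,(135\,|\,246)=\pm(13\,|\,24)\,(35\,|\,46)\pm(35\,|\,24)\,(13\,|\,46).
\end{equation}
Let $x$ be an indeterminate and substitute
\begin{equation}\label{subst}
(y_5,y_6,\dots,y_n,y_1,y_2)=(x,x^q,\dots,x^{q^{n-3}}).
\end{equation}
This sends different squarefree monomials to different powers of $x$. Write
\[ (3\,|\,4)=D,\quad(13\,|\,24)=\Delta,\quad(135\,|\,246)=\Theta^{q^2},\quad(13\,|\,46)=E. \]
We regard these polynomials as binary forms, by homogenizing each minor $(I\,|\,J)$ in each $y_i$ with $i\notin I\cup J$ before the substitution. Then $D$, $\Delta$, $\Theta$ have degrees $[n-2]$, $[n-4]$, $[n-6]$, and all three terms of \eqref{jacobi} have the same degree. Since $F_{i+1,j+1}=F_{ij}^q$ and $F$ is symmetric, $(35\,|\,24)=\pm\Delta^q$ and $(35\,|\,46)=\pm\Delta^{q^2}$. Thus
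\begin{equation}\label{key}
D\,\Theta^{q^2}=\Delta^q\bigl(\pm\Delta^{q^2-q+1}\pm E\bigr).
\end{equation}
Here $\Theta\ne0$ by Lemma \ref{nonzero}, and $D\ne0$ by \eqref{compound} at a point of weight one. So $\Delta\ne0$ as well.

Let $P$ be a point of the projective line over the algebraic closure of $K$. Let $w$ be its weight, with $w=0$ if $P\notin L_U$. By Lemma \ref{order}, the orders of $D$, $\Delta$, $\Theta$, $E$ at $P$ are at least
\[ [w-1],\quad[w-2],\quad[w-3],\quad q^2[w-3], \]
respectively. (The variables in $E$ have the exponents $1,q^2,\dots,q^{n-5},q^{n-3}$.) In particular $N_2\le[n-4]$. By \eqref{minimal} the bound for $D$ is attained everywhere, so $\ord_PD\le1+q[w-2]$.

Write $\ord_P\Delta=[w-2]+a_P$ and $\ord_P\Theta=[w-3]+b_P$. The bracket in \eqref{key} has order at least $q^2[w-3]$. Comparing orders gives $qa_P\le1+q^2b_P$, and hence $a_P\le qb_P$. Summing over $P$ we obtain
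\[ [n-4]-N_2\le q\bigl([n-6]-N_3\bigr). \]
By \eqref{count}, the number of points of weight at least three is therefore
\[ N_2-qN_3\ge[n-4]-q[n-6]=q^{n-5}+1. \]
If all of them had weight at least four, we would have $N_2\ge(q+1)(q^{n-5}+1)>[n-4]$.
\end{proof}

\begin{propo}\label{large}
Let $n\ge7$ and $q\ge3$, and assume that all weights are at most $n-3$. Then $\dim(U\cap\lambda^{-1}U)\ge n-2$ for some $\lambda\in K\setminus\FF_q$.
\end{propo}
\begin{proof}
Consider $G_1=(13\,|\,24)$ and $G_2=(12\,|\,34)$ as polynomials in $y_5,\dots,y_n$. We first show that they are proportional. Let $\partial_l=\partial/\partial y_l$ and
\[ R=G_2\,\partial_5G_1-G_1\,\partial_5G_2. \]
This polynomial does not involve $y_5$, and it has degree at most two in each of $y_6,\dots,y_n$. It vanishes at every point of weight at least three, because $G_1$ and $G_2$ do. The substitution \eqref{subst} turns $R$ into a polynomial in $x^q$ of degree at most $2[n-5]<q^{n-5}$. By Lemma \ref{many} that polynomial is zero. Since $q\ge3$, the substitution sends different monomials of $R$ to different powers of $x$. Hence $R=0$.

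Choose a point of weight three, and let $z_1,\dots,z_n\in K^3$ be as in \eqref{compound}. By Lemma \ref{conj} they are distinct points of a projective plane, and the indices of collinear points form a Sidon set. By \eqref{compound}, at the chosen point we have $\partial_lG_i=-c\,Q_i(z_l)$ for $5\le l\le n$, where
\begin{align*}
Q_1(z)&=\det(z_1,z_3,z)\det(z_2,z_4,z),\\
Q_2(z)&=\det(z_1,z_2,z)\det(z_3,z_4,z).
\end{align*}
The equations $\partial_lR=0$ now show that all $z_l$ lie on the conic
\[ Q=Q_1(z_5)Q_2-Q_2(z_5)Q_1. \]
The form $Q$ is not zero. Indeed, if $Q_1$ and $Q_2$ were proportional, then $z_1,z_2,z_3$ would be collinear. If $Q_1(z_5)=Q_2(z_5)=0$, then $z_1,z_2,z_4,z_5$ would be collinear. Neither $\{1,2,3\}$ nor $\{1,2,4,5\}$ is a Sidon set.

If three of the $z_l$ were collinear, then $Q$ would be a product of two linear forms, and we would obtain a Sidon set with at least $(n+1)/2$ elements. There is no such set. Thus $\partial_lG_1\ne0$ at the chosen point for all $l\ge5$, while $G_1$ vanishes there. The factors of $G_1$ involve disjoint sets of variables, so $G_1$ is irreducible and involves all of $y_5,\dots,y_n$. Now $R=0$ shows that $G_1$ divides $G_2$. Comparing degrees in each variable, we get $G_2=\chi G_1$ with $\chi\in K$.

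Let $K(1,x)$ be any point of weight two, and write $\ker(f-x)=\beta\langle1,\mu\rangle$. By \eqref{compound},
\[ \frac{(\mu_1-\mu_2)(\mu_3-\mu_4)}{(\mu_1-\mu_3)(\mu_2-\mu_4)}=\chi. \]
By \eqref{count}, \eqref{minimal} and Lemma \ref{many}, the number of points of weight two is at least
\[ N_1-(q+1)N_2\ge q^{n-3}+1-[n-4]>[n-3]. \]
Let $\lambda$ be the element $\mu$ belonging to one of them. For any other $\mu$, the equality of cross-ratios gives a M\"obius transformation $\gamma$ over $K$ with $\gamma(\lambda_i)=\mu_i$ for $i=1,\dots,4$. Its Frobenius conjugate agrees with it at $\lambda_2,\lambda_3,\lambda_4$, so $\gamma$ is defined over $\FF_q$. It follows that $\langle1,\mu\rangle$ is a scalar multiple of $\langle1,\lambda\rangle$.

Therefore every point of weight two is spanned by a vector of $U\cap\lambda^{-1}U$. This space has more than $[n-3]$ subspaces of dimension one, so its dimension is at least $n-2$.
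\end{proof}

\begin{theor}\label{main}
Let $n$ be prime, and let $U\subseteq\FF_{q^n}^2$ be an $\FF_q$-subspace of dimension $k$ with $2\le k\le n$. If $k=n\ge7$, assume that $q>2$. Then $|L_U|=q^{k-1}+1$ if and only if there is a basis $e_1,e_2$ of $\FF_{q^n}^2$ over $\FF_{q^n}$ such that one of the following holds:
\begin{enumerate}
\item $U=\FF_qe_1\oplus We_2$ for a subspace $W\subseteq\FF_{q^n}$ of dimension $k-1$,
\item $U=V_a(\lambda)e_1\oplus V_b(\lambda)e_2$ with $\lambda\in\FF_{q^n}\setminus\FF_q$, $a,b\ge1$ and $a+b=k$.
\end{enumerate}
\end{theor}
\begin{proof}
The spaces in (1) are the clubs, and their linear sets have $|W|+1$ points. The spaces in (2) give linear sets with $q^{k-1}+1$ points by \cite{JV}.

Conversely, let $U$ be minimal and not a club. Then $k\ge4$ by \eqref{minimal}. By Lemma \ref{chains} it suffices to find $\lambda\notin\FF_q$ with $\dim(U\cap\lambda^{-1}U)\ge k-2$; the two vectors $e_1,e_2$ obtained are independent over $K$ because $|L_U|>1$. For $k<n$ such a $\lambda$ is given by Prop.\ \ref{small}. Let $k=n$. If $n=5$, or if some point has weight $n-2$, then it is given by Lemma \ref{odd}. In the remaining case it is given by Prop.\ \ref{large}.
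\end{proof}

\begin{corol}\label{functions}
Let $p$ be an odd prime and let $n$ be prime. A function $f:\FF_{p^n}\to\FF_{p^n}$ with $f(0)=0$ determines exactly $p^{n-1}+1$ directions, the least possible number greater than one, if and only if its graph is
\[ \langle1,\lambda,\dots,\lambda^{a-1}\rangle_{\FF_p}\,e_1\;\oplus\;\langle1,\lambda,\dots,\lambda^{n-a-1}\rangle_{\FF_p}\,e_2 \]
for a basis $e_1,e_2$ of $\FF_{p^n}^2$, an element $\lambda\in\FF_{p^n}\setminus\FF_p$, and $1\le a\le n/2$.
\end{corol}
\begin{proof}
The only proper subfield is $\FF_p$, and $p^{n-1}+1<(p^n+3)/2$. So we may combine Thm.\ \ref{directions} and Thm.\ \ref{main}. For $k=n$, case (1) of Thm.\ \ref{main} is contained in case (2), because every hyperplane of $K$ is a scalar multiple of $V_{n-1}(\lambda)$.
\end{proof}

\begin{remar}
A nontrivial minimal blocking set of R\'edei type is the union of the graph of a function and its set of directions. Thus Cor.\ \ref{functions} lists all smallest nontrivial blocking sets of R\'edei type in $\PG(2,p^n)$, for $p$ odd and $n$ prime.
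\end{remar}

\begin{remar}
For composite $n$ there need not be two points of complementary weights. Let $n\ge8$ be even and $K=\FF_{q^2}(\lambda)$. The space $\tilde U=\langle1,\lambda\rangle_{\FF_{q^2}}\times\langle1,\lambda\rangle_{\FF_{q^2}}$ determines $q^6+1$ points. Over $\FF_q$, exactly $q^2+1$ of them have weight four, and the others have weight two. Since $(q^2+1)[4]<[8]$, some $\FF_q$-hyperplane $U$ of $\tilde U$ contains none of the corresponding four dimensional subspaces. Then $L_U=L_{\tilde U}$, so $U$ is minimal of dimension seven, and all its weights are at most three.
\end{remar}

\begin{remar}
In the proof of Thm.\ \ref{main}, the assumption $q>2$ enters only through Prop.\ \ref{large}. We do not know whether the theorem holds for $q=2$ and $k=n\ge7$. By Thm.\ \ref{detspan} and Lemma \ref{many}, a further example would be equivalent to the graph of a self-adjoint map, and it would have at least $2^{n-5}+1$ points of weight three or more.
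\end{remar}

\begin{thebibliography}{BBBSS}

\bibitem[BSZ]{BSZ}
C.~Bachoc, O.~Serra, and G.~Z\'emor, \emph{An analogue of Vosper's theorem for extension fields}, Math. Proc. Cambridge Philos. Soc. \textbf{163} (2017), 423--452.

\bibitem[Ba]{Ba}
S.~Ball, \emph{The number of directions determined by a function over a finite field}, J. Combin. Theory Ser. A \textbf{104} (2003), 341--350.

\bibitem[BBBSS]{BBBSS}
A.~Blokhuis, S.~Ball, A.~E. Brouwer, L.~Storme, and T.~Sz\H{o}nyi, \emph{On the number of slopes of the graph of a function defined on a finite field}, J. Combin. Theory Ser. A \textbf{86} (1999), 187--196.

\bibitem[BP]{BP}
G.~Bonoli and O.~Polverino, \emph{$\FF_q$-linear blocking sets in $\PG(2,q^4)$}, Innov. Incidence Geom. \textbf{2} (2005), 35--56.

\bibitem[Cs]{Cs}
B.~Csajb\'ok, \emph{Scalar $q$-subresultants and Dickson matrices}, J. Algebra \textbf{547} (2020), 116--128.

\bibitem[DBV]{DBV}
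J.~De~Beule and G.~Van~de~Voorde, \emph{The minimum size of a linear set}, J. Combin. Theory Ser. A \textbf{164} (2019), 109--124.

\bibitem[DV]{DV}
M.~De~Boeck and G.~Van~de~Voorde, \emph{The weight distributions of linear sets in $\PG(1,q^5)$}, Finite Fields Appl. \textbf{82} (2022), 102034.

\bibitem[Ha]{Ha}
Y.~O. Hamidoune, \emph{An isoperimetric method in additive theory}, J. Algebra \textbf{179} (1996), 622--630.

\bibitem[HLX]{HLX}
X.-D. Hou, K.~H. Leung, and Q.~Xiang, \emph{A generalization of an addition theorem of Kneser}, J. Number Theory \textbf{97} (2002), 1--9.

\bibitem[JV]{JV}
D.~Jena and G.~Van~de~Voorde, \emph{On linear sets of minimum size}, Discrete Math. \textbf{344} (2021), 112230.

\bibitem[LP]{LP}
G.~Lunardon and O.~Polverino, \emph{Blocking sets of size $q^t+q^{t-1}+1$}, J. Combin. Theory Ser. A \textbf{90} (2000), 148--158.

\bibitem[NPSZ]{NPSZ}
V.~Napolitano, O.~Polverino, P.~Santonastaso, and F.~Zullo, \emph{Classifications and constructions of minimum size linear sets on the projective line}, Finite Fields Appl. \textbf{92} (2023), 102280.

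\bibitem[Ra]{Ra}
R.~Rado, \emph{A theorem on independence relations}, Quart. J. Math. Oxford Ser. \textbf{13} (1942), 83--89.

\bibitem[Vo]{Vo}
A.~G. Vosper, \emph{The critical pairs of subsets of a group of prime order}, J. London Math. Soc. \textbf{31} (1956), 200--205.

\end{thebibliography}

\end{document}
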